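\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Star-shapedness of joint $C$-numerical ranges]{Joint $C$-numerical ranges are eventually star-shaped for Hermitian $C$, but not for normal $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
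We prove that every linear image in $\R^m$ of the unitary orbit of an $n\times n$ Hermitian matrix $C$ is star-shaped as soon as $n>(m+1)\lfloor (m-1)/2\rfloor$. The bound does not depend on $C$, and it is best possible for every even $m\ge 6$. For normal matrices there is no such bound: for each $n\ge4$ we exhibit a normal $n \times n$ matrix whose orbit has a linear image in $\R^4$ that is not star-shaped. Four is the smallest dimension in which this can happen. The proofs combine second-order conditions for star centers with eigenvalue inequalities from Schubert calculus. As an application, we show that in the Hermitian case the star centers fill the convex hull of the image up to an error controlled by the largest spectral gap of $C$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A shadow is a flattering portraitist. It overlooks hollows, smooths over creases, and can make a thoroughly complicated sitter look solid and plain. The orbits of the unitary group benefit from this treatment more than most. They are curved, they have no interior, and they contain no line segments at all, yet their low-dimensional projections are often as well behaved as a polygon. One would like to know how far the flattery goes.

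The model result is the Toeplitz--Hausdorff theorem. It states that for any two Hermitian matrices $A_1,A_2$, the numerical range
\begin{equation} \label{eqn:TH}
\{ (x^*A_1x,\ x^*A_2x) : x\in\C^n,\ |x|=1 \}
\end{equation}
is convex. The set (\ref{eqn:TH}) is a planar projection of the orbit of a rank-one projector. Allowing any Hermitian matrix $C$ and any number of coordinates gives the \emph{joint $C$-numerical range}
\begin{equation} \label{eqn:WC}
W_C(A_1,\dots,A_m)=\big\{ \big(\tr(A_1UCU^*),\dots,\tr(A_mUCU^*)\big) : U\in \mathrm U(n) \big\}\subset\R^m .
\end{equation}
When $C$ is a density matrix, this is the set of expectation values that $m$ observables can take on states with a prescribed spectrum. It is convex for $m=2$, by a theorem of Westwick \cite{Westwick}, and for $m=3$ and $n\ge3$, by a theorem of Au-Yeung and Tsing \cite{AYT}. For $m\ge4$, convexity can fail however large $n$ is \cite{LiPoon2000}. The natural substitute is star-shapedness, and the problem addressed in this paper is whether that weaker property always holds once $n$ is large compared with $m$.

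We answer this question. For Hermitian $C$,
\begin{equation} \label{eqn:main}
n>(m+1)\Big\lfloor \frac{m-1}{2}\Big\rfloor \quad\Longrightarrow\quad W_C(A_1,\dots,A_m)\ \text{is star-shaped},
\end{equation}
with no assumption on the spectrum of $C$ or on the $A_j$. For general $C$ the answer is negative, even if $C$ is normal: for every $n\ge4$, the orbit of
\begin{equation} \label{eqn:badC}
C=\diag\big(1,\ \ii,\ 2\ii,\ \dots,\ (n-1)\ii\big)
\end{equation}
has a real-linear image in $\R^4$ that is not star-shaped about any point.

The closest predecessors of (\ref{eqn:main}) concern matrices $C$ of small rank. Li and Poon \cite{LiPoon2011} proved star-shapedness when $C$ has rank one and $n$ exceeds a bound cubic in $m$. Lau, Li, Poon and Sze \cite{LLPS} extended this to matricial ranges and their affine images. Their theorem covers $C$ of rank $q$, provided that $n$ exceeds a multiple of $q$ that grows with $m$. The star centers in these works come from large subspaces on which all the $A_j$ compress to scalars, and the results do not apply to a matrix $C$ with distinct eigenvalues or to a projector of rank $n/2$. To our knowledge, no bound valid for all Hermitian $C$ was known for any $m\ge4$.

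For non-Hermitian $C$, the known results in small target dimension are all positive. Cheung and Tsing \cite{CheungTsing} proved that the $C$-numerical range of a single complex matrix is star-shaped for arbitrary $C$, and Luan and Tam \cite{LuanTam} have recently generalized this to representations of compact semisimple groups. Lau, Ng and Tsing \cite{LNT} proved that for $n\ge3$ every linear image in $\R^3$ of the orbit of a commuting tuple of Hermitian matrices, and in particular of a normal matrix, is star-shaped. The same authors showed that linear images in $\R^m$ of two-sided special orthogonal orbits are star-shaped for every $m$ once $n$ is large \cite{LNT2}. The example (\ref{eqn:badC}) shows that unitary similarity behaves differently. The theorem of \cite{LNT} does not extend to $\R^4$, even if one is free to enlarge $n$ and to move the center.

Our main tool is a pair of second-order conditions for a point to be a star center, one sufficient and one necessary. Both involve only those critical points of linear functionals on the orbit at which there are few directions of ascent. For Hermitian $C$, such critical points correspond to permutations with few inversions. The resulting constraints on the center are compatible because Schubert classes of small total degree have nonzero product. For normal $C$ there are additional critical points, at which the Hessian vanishes identically, and three constraints can already contradict one another.

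\subsection{Overview}

Section \ref{sec:prelim} sets up the local calculus on unitary orbits and recalls the eigenvalue inequalities that we need.

Section \ref{sec:main} begins with the second-order conditions, Theorem \ref{thm:criteria}. From the sufficient condition we deduce (\ref{eqn:main}) in Theorem \ref{thm:herm}, and its real symmetric counterpart in Corollary \ref{cor:real}. From the necessary condition we obtain the counterexample for normal matrices, Theorem \ref{thm:normal}.

Section \ref{sec:appl} gives two applications of these methods. Proposition \ref{prop:fill} estimates the size of the set of star centers, and Proposition \ref{prop:sharp} checks that the bound in (\ref{eqn:main}) cannot be lowered for even $m\ge6$. We close with the questions that our arguments leave unanswered.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Unitary orbits and their linear images}

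A point $z$ is a \emph{star center} of a nonempty set $W\subset\R^m$ if the segment $[z,w]$ lies in $W$ for every $w\in W$. The set $W$ is \emph{star-shaped} if it has a star center. We regard the space $M_n$ of complex $n\times n$ matrices as a Euclidean space with $\langle A,X\rangle=\mathrm{Re}\tr(A^*X)$. A dot denotes the standard inner product on $\R^m$, and also on $\C=\R^2$, where $a\cdot x=\mathrm{Re}(\bar a x)$. Linear maps on $M_n$ are real-linear throughout, and $E_{jl}$ are the matrix units.

Fix $C\in M_n$ and let $\cO=\{UCU^*:U\in\mathrm U(n)\}$. If $C$ is Hermitian, then the linear images of $\cO$ in $\R^m$ are exactly the sets (\ref{eqn:WC}) with $A_1,\dots,A_m$ Hermitian. For a linear map $L$ on $M_n$, a point $X\in\cO$ and a skew-Hermitian matrix $K$, we have
\begin{equation} \label{eqn:taylor}
L(e^KXe^{-K})=L(X)+L'_X(K)+L''_X(K)+O(|K|^3),
\end{equation}
where
\[
L'_X(K)=L([K,X]),\qquad L''_X(K)=\tfrac12 L([K,[K,X]]).
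\]
Let $\fm_X$ be the orthogonal complement of $\{K:[K,X]=0\}$ in the space of skew-Hermitian matrices. The map $K\mapsto e^KXe^{-K}$ is a diffeomorphism from a neighborhood of $0$ in $\fm_X$ onto a neighborhood of $X$ in $\cO$. We say that a linear functional $G$ \emph{peaks at} $X$ if it attains its maximum over $\cO$ only at $X$ and $G''_X$ is negative definite on $\fm_X$.

Suppose that $X=\diag(x_1,\dots,x_n)$ and $F=\langle A,\cdot\,\rangle$ with $A=\diag(a_1,\dots,a_n)$, where the entries may be complex. The diagonal of $[K,X]$ vanishes, and the $j$th diagonal entry of $\frac12[K,[K,X]]$ is $\sum_l|K_{jl}|^2(x_l-x_j)$. Hence
\begin{equation} \label{eqn:hess}
F'_X=0,\qquad F''_X(K)=-\sum_{j<l}(a_j-a_l)\cdot(x_j-x_l)\,|K_{jl}|^2 .
\end{equation}
For real entries this is the familiar Hessian of a height function on a flag manifold; see \cite{DKV}.

\subsection{Eigenvalue inequalities}

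Write $\lambda_1(B)\ge\dots\ge\lambda_n(B)$ for the eigenvalues of a Hermitian matrix $B$. Fix $1\le r\le n-1$. For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$, set
\[
\lambda_I(B)=\sum_{i\in I}\lambda_i(B),\qquad \mu(I)=(i_r-r,\dots,i_1-1),\qquad d(I)=|\mu(I)|.
\]
Thus $\mu(I)$ is a partition contained in the $r\times(n-r)$ rectangle, and
\begin{equation} \label{eqn:d}
d(I)=\#\{(j,l): j<l,\ j\notin I,\ l\in I\}.
\end{equation}
Let $\sigma_I\in H^{2d(I)}(\mathrm{Gr}(r,\C^n))$ be the Schubert class of the partition $\mu(I)$. We use two classical facts.
\begin{enumerate}
\item[(S1)] If $\sigma_J$ occurs with nonzero coefficient in $\sigma_I\sigma_{I'}$, then $\lambda_J(B+B')\le\lambda_I(B)+\lambda_{I'}(B')$ for all Hermitian $B,B'$; see \cite{HR} and the survey \cite{FultonSurvey}.
\item[(S2)] If $\mu(I)_a+\mu(I')_{r+1-a}\le n-r$ for $1\le a\le r$, then $\sigma_I\sigma_{I'}\ne0$. This follows from Pieri's rule and the duality theorem \cite[\S9.4]{FultonYT}.
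\end{enumerate}

\begin{lem} \label{lem:horn}
Let $I_1,\dots,I_p$ be $r$-element sets with $\sum_t d(I_t)\le n-1$. Then there is an $r$-element set $J$ with $d(J)=\sum_t d(I_t)$ such that
\[
\lambda_J(B_1+\dots+B_p)\le\lambda_{I_1}(B_1)+\dots+\lambda_{I_p}(B_p)
\]
for all Hermitian $B_1,\dots,B_p$.
\end{lem}

\begin{proof}
By induction it is enough to treat $p=2$, and by (S1) it is enough to show that $\sigma_{I_1}\sigma_{I_2}\ne0$. Put $\mu=\mu(I_1)$ and $\mu'=\mu(I_2)$. If the product vanished, (S2) would give an index $a$ with $\mu_a+\mu'_{r+1-a}\ge n-r+1$. Both summands are at most $n-r$, so both are positive. It follows that
\[
|\mu|+|\mu'|\ge(\mu_a+a-1)+(\mu'_{r+1-a}+r-a)\ge n,
\]
contrary to the hypothesis.
\end{proof}

The nonvanishing used in this proof is known in algebraic geometry, where it is the statement that the Grassmannian has effective good divisibility $n-1$ \cite{NO}.

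\section{Main results}
\label{sec:main}

Let $C\in M_n$ be arbitrary, let $L:M_n\to\R^m$ be linear, and put $W=L(\cO)$. Call a pair $(\nu,X)\in\R^m\times\cO$ \emph{admissible} if the functional $F=\nu\cdot L$ satisfies $F'_X=0$ and the quadratic form $F''_X$ has at most $m-1$ positive eigenvalues.

\begin{thm} \label{thm:criteria}
Let $z\in\R^m$.
\begin{enumerate}
\item If $\nu\cdot z\le\nu\cdot L(X)$ for every admissible pair $(\nu,X)$, then $z$ is a star center of $W$.
\item Suppose that $z$ is a star center of $W$ and that $\gamma\cdot L$ peaks at $X$ for some $\gamma\in\R^m$. Then there is $K\in\fm_X$ such that $L'_X(K)=0$ and
\begin{equation} \label{eqn:cone}
\nu\cdot z=\nu\cdot L(X)+\nu\cdot L''_X(K)\qquad\text{for all $\nu\in\R^m$ with }\nu\cdot L'_X=0.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
For (1) we use a nearest-point argument of the kind introduced by Bony \cite{Bony} to show that a closed set is invariant under a flow. Let $y\notin W$. Choose $X\in\cO$ minimizing $|y-L(X)|$, and put $\nu=y-L(X)\ne0$ and $F=\nu\cdot L$. By (\ref{eqn:taylor}),
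\[
|y-L(e^{sK}Xe^{-sK})|^2=|\nu|^2-2sF'_X(K)+s^2\big(|L'_X(K)|^2-2F''_X(K)\big)+O(s^3).
\]
Minimality gives $F'_X=0$, and $F''_X\le0$ on the kernel of $L'_X$. The image of $L'_X$ is orthogonal to $\nu$, so this kernel has codimension at most $m-1$. Therefore $(\nu,X)$ is admissible, and
\[
\nu\cdot(y-z)=|\nu|^2+\nu\cdot(L(X)-z)>0 .
\]
Moving $y$ slightly toward $z$ thus brings it strictly closer to $L(X)$, and so strictly decreases its distance to $W$.

Now let $w\in W$ and put $\delta(s)=\dist(z+s(w-z),W)$ for $0\le s\le1$. This is a continuous function with $\delta(1)=0$. Suppose that $\delta(s_0)>0$, and let $s_1$ be the least $s>s_0$ with $\delta(s)=\delta(s_0)/2$. Then $\delta>\delta(s_1)>0$ on $[s_0,s_1)$. But the preceding paragraph shows that $\delta(s)<\delta(s_1)$ for $s$ slightly less than $s_1$. This contradiction shows that $\delta\equiv0$, which proves (1).

For (2), put $w=L(X)$ and $G=\gamma\cdot L$. For $0<s\le1$, choose $Y_s\in\cO$ with $L(Y_s)=w+s(z-w)$. Then $G(X)-G(Y_s)=O(s)$. Since $\cO$ is compact and $X$ is the only maximizer of $G$, we have $Y_s\to X$ as $s\to0$. For small $s$ we may therefore write $Y_s=e^{K_s}Xe^{-K_s}$ with $K_s\in\fm_X$ and $K_s\to0$. As $G'_X=0$ and $G''_X$ is negative definite on $\fm_X$, it follows that $|K_s|^2=O(s)$. Pass to a sequence along which $K_s/\sqrt s$ converges, say to $K$. By (\ref{eqn:taylor}),
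\[
s(z-w)=L'_X(K_s)+L''_X(K_s)+O(s^{3/2}).
\]
Dividing by $\sqrt s$ and letting $s\to0$ gives $L'_X(K)=0$. Pairing with $\nu$ and dividing by $s$ instead gives (\ref{eqn:cone}).
\end{proof}

We now specialize to the Hermitian case. Given Hermitian matrices $A_1,\dots,A_m$, write
\[
A_\nu=\sum_j\nu_jA_j,\qquad \tau=(\tr A_1,\dots,\tr A_m),\qquad k=\Big\lfloor\frac{m-1}{2}\Big\rfloor .
\]
For $1\le r\le n-1$ and $D\ge0$, define
\begin{align*}
h_{r,D}(\nu)&=\min\{\lambda_I(A_\nu):|I|=r,\ d(I)\le D\},\\
Z_r&=\{z\in\R^m:\nu\cdot z\le h_{r,k}(\nu)\text{ for all }\nu\in\R^m\}.
\end{align*}
The function $h_{r,D}$ is positively homogeneous. The set $Z_r$ is compact and convex, and it does not depend on $C$. We can now state the first of our two principal theorems.

\begin{thm} \label{thm:herm}
Suppose that $n>(m+1)k$. Then $Z_1,\dots,Z_{n-1}$ are nonempty. For every Hermitian $C$, with eigenvalues $c_1\ge\dots\ge c_n$, each point of
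\begin{equation} \label{eqn:ZC}
Z_C=c_n\tau+\sum_{r=1}^{n-1}(c_r-c_{r+1})Z_r
\end{equation}
is a star center of $W_C(A_1,\dots,A_m)$.
\end{thm}

\begin{proof}
We show that $Z_r\neq\emptyset$ by means of Helly's theorem, as Li, Poon and Sze \cite{LPS} did for the higher rank numerical range. Consider the closed convex sets $H_\nu=\{z:\nu\cdot z\le h_{r,k}(\nu)\}$, and suppose that $m+1$ of them have empty intersection. By Farkas' lemma and homogeneity, there are then vectors $\nu^0,\dots,\nu^m$ with
\[
\sum_{t=0}^m\nu^t=0,\qquad\sum_{t=0}^m h_{r,k}(\nu^t)<0 .
\]
Choose $I_t$ attaining the minimum in the definition of $h_{r,k}(\nu^t)$. We have $\sum_t d(I_t)\le(m+1)k\le n-1$, so Lemma \ref{lem:horn} gives
\[
\sum_t h_{r,k}(\nu^t)=\sum_t\lambda_{I_t}(A_{\nu^t})\ge\lambda_J(0)=0,
\]
a contradiction. Thus any $m+1$ of the sets $H_\nu$ meet, and by Helly's theorem so do any finitely many. The sets $H_\nu$ for which $\pm\nu$ is a coordinate vector have compact intersection. Hence all the $H_\nu$ meet, which is to say that $Z_r\ne\emptyset$.

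It remains to verify the hypothesis of Theorem \ref{thm:criteria}(1) for $z\in Z_C$ and $L=(\langle A_j,\cdot\,\rangle)_{j=1}^m$. Let $(\nu,X)$ be admissible, and put $F=\langle A_\nu,\cdot\,\rangle$. The condition $F'_X=0$ says that $\tr(K[X,A_\nu])=0$ for all skew-Hermitian $K$, so $X$ commutes with $A_\nu$. Choose an orthonormal basis in which $A_\nu=\diag(a_1,\dots,a_n)$ and $X=\diag(x_1,\dots,x_n)$. Order it so that $a_1\ge\dots\ge a_n$, and so that $x_j\ge x_l$ whenever $j<l$ and $a_j=a_l$.

Call $(j,l)$ an inversion if $j<l$ and $x_j<x_l$. By our choice of ordering, an inversion has $a_j>a_l$. By (\ref{eqn:hess}), it contributes two positive eigenvalues to $F''_X$, corresponding to the real and imaginary parts of $K_{jl}$. Admissibility therefore implies that there are at most $k$ inversions.

For each $r$ with $c_r>c_{r+1}$, the set $I_r=\{j:x_j\ge c_r\}$ has exactly $r$ elements. Every pair counted by (\ref{eqn:d}) for this set is an inversion, so $d(I_r)\le k$. Summation by parts now gives
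\[
F(X)=c_n\tr A_\nu+\sum_{r:\,c_r>c_{r+1}}(c_r-c_{r+1})\lambda_{I_r}(A_\nu)
\ \ge\ c_n\,\nu\cdot\tau+\sum_{r=1}^{n-1}(c_r-c_{r+1})h_{r,k}(\nu)\ \ge\ \nu\cdot z,
\]
as required.
\end{proof}

\begin{cor} \label{cor:real}
If $n\ge m^2$, then every linear image in $\R^m$ of the orthogonal similarity orbit of a real symmetric $n\times n$ matrix is star-shaped.
\end{cor}

\begin{proof}
Take $A_1,\dots,A_m$ real symmetric and $K$ real skew-symmetric. The proof of Theorem \ref{thm:criteria}(1) is unchanged. In the proof of Theorem \ref{thm:herm}, each inversion now contributes one positive eigenvalue, so $k$ must be replaced by $m-1$. The hypothesis becomes $n>(m+1)(m-1)$.
\end{proof}

\begin{remark}
For $m=2$ we have $k=0$. Then $h_{r,k}(\nu)$ is the sum of the $r$ largest eigenvalues of $A_\nu$, which is convex in $\nu$ and is therefore the support function of $Z_r$. Comparing support functions shows that $Z_C=\conv W_C(A_1,A_2)$. In this case Theorem \ref{thm:herm} reduces to Westwick's convexity theorem.
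\end{remark}

To construct sets that are not star-shaped, we use the following limiting form of Theorem \ref{thm:criteria}(2).

\begin{lem} \label{lem:limit}
Let $L_\eps:M_n\to\R^m$ be linear maps converging to $L_0$ as $\eps\to0$ along a sequence of positive numbers. Suppose that $z_\eps$ is a star center of $L_\eps(\cO)$ and that $z_\eps\to z$. Let $X\in\cO$ and $\gamma,\nu\in\R^m$ satisfy the following conditions:
\begin{enumerate}
\item[(a)] $\gamma\cdot L_0$ peaks at $X$;
\item[(b)] $\gamma\cdot(L_\eps)'_X=\nu\cdot(L_\eps)'_X=0$ for all $\eps$;
\item[(c)] $\nu\cdot(L_0)''_X(K)\le0$ whenever $K$ is a subsequential limit of matrices $K_\eps\in\fm_X\cap\ker(L_\eps)'_X$.
\end{enumerate}
Then $\nu\cdot z\le\nu\cdot L_0(X)$.
\end{lem}

\begin{proof}
Put $G_\eps=\gamma\cdot L_\eps$. By (a), there is $\kappa>0$ such that $(G_\eps)''_X(K)\le-\kappa|K|^2$ on $\fm_X$ for all small $\eps$. The remainder in (\ref{eqn:taylor}) is uniform in $\eps$. By (b), $X$ is therefore the only maximizer of $G_\eps$ on an open neighborhood of $X$ that does not depend on $\eps$. On the complement of this neighborhood, $G_0(X)-G_0$ is bounded below by a positive constant. Hence $G_\eps$ peaks at $X$ for small $\eps$.

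Let $K_\eps$ be the matrix provided by Theorem \ref{thm:criteria}(2). Applying (\ref{eqn:cone}) to $\gamma$ gives $\kappa|K_\eps|^2\le G_\eps(X)-\gamma\cdot z_\eps$, so the $K_\eps$ are bounded. Now apply (\ref{eqn:cone}) to $\nu$, pass to a subsequence along which $K_\eps$ converges, and use (c).
\end{proof}

Our second principal theorem shows that Theorem \ref{thm:herm} has no analogue for normal matrices.

\begin{thm} \label{thm:normal}
Let $n\ge4$ and $C=\diag(1,\ii,2\ii,\dots,(n-1)\ii)$. There is a linear map $L:M_n\to\R^4$ such that $L(\cO)$ is not star-shaped.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:limit} at the following three points of $\cO$:
\begin{align*}
X_1&=\diag\big(1,\ (n-1)\ii,\ \ii,\ 2\ii,\ \dots,\ (n-2)\ii\big),\\
X_2&=\diag\big(1,\ \ii,\ 2\ii,\ 3\ii,\ \dots,\ (n-1)\ii\big),\\
X_3&=\diag\big(2\ii,\ 1,\ (n-1)\ii,\ \dots,\ 3\ii,\ \ii\big).
\end{align*}
In $X_3$, the entries in positions $3,\dots,n-1$ descend from $(n-1)\ii$ to $3\ii$.

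First we choose the functionals that will give contradictory constraints. Put
\[
N_1=\ii X_1+(n-1)E_{22},\qquad N_2=-\ii X_2,\qquad N_3=E_{11}.
\]
Explicitly, $N_1=\diag(\ii,0,-1,\dots,-(n-2))$ and $N_2=\diag(-\ii,1,2,\dots,n-1)$, so $N_1+N_2+N_3$ is the identity matrix. Since $\mathrm{Re}\tr C=1$, we obtain
\begin{equation} \label{eqn:sum1}
\sum_{t=1}^3\langle N_t,X\rangle=1\quad\text{for all }X\in\cO,\qquad\text{whereas}\qquad\langle N_t,X_t\rangle=0\quad\text{for }t=1,2,3.
\end{equation}
Because $(\ii x)\cdot x=0$ for all $x\in\C$, formula (\ref{eqn:hess}) shows that the functional $\langle\ii X_t,\cdot\,\rangle$ has no second-order term at $X_t$. The same formula shows that $\langle E_{22},\cdot\,\rangle$ at $X_1$ and $\langle E_{11},\cdot\,\rangle$ at $X_3$ both have second-order term $|K_{12}|^2$. Thus
\begin{equation} \label{eqn:flat}
\langle N_t,\cdot\,\rangle''_{X_t}(K)=0\qquad\text{whenever }K_{12}=0,\qquad t=1,2,3.
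\end{equation}

Next we choose functionals that peak at the three points. For a large constant $M$, put
\begin{align*}
G_1&=M(E_{11}-E_{22})+\ii\diag(n-\tfrac12,\ n+1,\ 3,\ 4,\ \dots,\ n),\\
G_2&=M(E_{11}-E_{22})+\ii\diag(n-\tfrac12,\ 0,\ 3,\ 4,\ \dots,\ n),
\end{align*}
and $G_3=-G_1-G_2$. Consider maximizing $\langle G_t,\cdot\,\rangle$ over the $n!$ diagonal matrices in $\cO$. If $M$ is large enough, a maximizer must have the eigenvalue $1$ in the first position when $t=1,2$, and in the second position when $t=3$. In the remaining positions the entries of $G_t$ have distinct imaginary parts, and the rearrangement inequality forces $\ii,\dots,(n-1)\ii$ to appear in the same order as these. The unique maximizer is therefore $X_t$.

Write $g_j$ and $x_j$ for the diagonal entries of $G_t$ and $X_t$. We have $\langle G_t,UX_tU^*\rangle=\sum_{j,l}|U_{jl}|^2\,g_j\cdot x_l$, and the matrix $(|U_{jl}|^2)$ is doubly stochastic. By Birkhoff's theorem, the maximum over $U$ is attained only when $U$ is diagonal, so $X_t$ is the only maximizer on all of $\cO$. Exchanging $x_j$ and $x_l$ strictly lowers the value, which means that $(g_j-g_l)\cdot(x_j-x_l)>0$ for $j\ne l$. The space $\fm_{X_t}$ consists of the skew-Hermitian matrices with zero diagonal, so (\ref{eqn:hess}) shows that $\langle G_t,\cdot\,\rangle$ peaks at $X_t$.

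Finally we perturb these functionals so as to force $K_{12}=0$. Let $d_t$ be the first diagonal entry of $X_t$ minus the second:
\[
d_1=1-(n-1)\ii,\qquad d_2=1-\ii,\qquad d_3=-1+2\ii .
\]
Since $n\ge4$, these numbers are pairwise linearly independent over $\R$. Put $a_1=\ii d_1$, $a_2=(n-3)\ii d_2$ and $a_3=(n-2)\ii d_3$. Then
\begin{equation} \label{eqn:at}
a_1+a_2+a_3=0,\qquad a_s\cdot d_t=0\ \Longleftrightarrow\ s=t.
\end{equation}
Let $S=E_{12}+E_{21}$ and $T=\ii(E_{12}-E_{21})$. From $[K,X_t]_{12}=-d_tK_{12}$ and $[K,X_t]_{21}=-d_t\overline{K_{12}}$ we obtain, for $a\in\C$,
\begin{equation} \label{eqn:pins}
\langle aS,[K,X_t]\rangle=-2(a\cdot d_t)\,\mathrm{Re}\,K_{12},\qquad
\langle aT,[K,X_t]\rangle=-2(a\cdot d_t)\,\mathrm{Im}\,K_{12}.
\end{equation}
Define $L_\eps=(u_1,u_2,u_3,v_1,v_2,v_3):M_n\to\R^6$ by
\[
u_t(X)=\langle N_t+\eps a_tS,\,X\rangle,\qquad v_t(X)=\langle G_t+\eps a_tT,\,X\rangle .
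\]
By (\ref{eqn:sum1}) and (\ref{eqn:at}), the set $L_\eps(\cO)$ lies in the affine subspace where $\sum u_t=1$ and $\sum v_t=0$. It is therefore affinely isomorphic to the image of $\cO$ under $(u_1,u_2,v_1,v_2)$, and it is enough to show that $L_\eps(\cO)$ is not star-shaped for small $\eps>0$.

Suppose to the contrary that it has a star center $z_\eps$ along some sequence $\eps\to0$. These centers are bounded, so we may assume that $z_\eps\to z$. Fix $t$. By (\ref{eqn:hess}), (\ref{eqn:at}) and (\ref{eqn:pins}), the first-order terms of $u_t$ and $v_t$ at $X_t$ vanish. For $s\ne t$, those of $u_s$ and $v_s$ are nonzero multiples of $\mathrm{Re}\,K_{12}$ and $\mathrm{Im}\,K_{12}$. The kernel of $(L_\eps)'_{X_t}$ is thus $\{K:K_{12}=0\}$.

In view of (\ref{eqn:flat}), Lemma \ref{lem:limit} applies at $X_t$, with $\gamma$ and $\nu$ the coordinate vectors corresponding to $v_t$ and $u_t$. It shows that the $u_t$-coordinate of $z$ is at most $\langle N_t,X_t\rangle=0$. This holds for $t=1,2,3$, yet these three coordinates sum to $1$. The contradiction completes the proof.
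\end{proof}

\begin{remark} \label{rem:normal}
By \cite{LNT}, the space $\R^4$ in Theorem \ref{thm:normal} cannot be replaced by $\R^3$. The eigenvalue $1$ can be replaced by any real $\delta\ne0$, since rescaling the Hermitian part of a matrix is an invertible linear map that commutes with unitary conjugation. After multiplying by $-\ii$, we see that the failure occurs arbitrarily close to the Hermitian matrix $\diag(0,1,\dots,n-1)$.

Linear images of star-shaped sets are star-shaped. Theorem \ref{thm:normal} therefore also gives four complex matrices $B_1,\dots,B_4$ for which $\{(\tr B_1X,\dots,\tr B_4X):X\in\cO\}\subset\C^4$ is not star-shaped.
\end{remark}

\section{Applications}
\label{sec:appl}

\subsection{The size of the set of star centers}

We return to the notation of Theorem \ref{thm:herm}. The convex set $Z_C$ lies inside $W_C(A_1,\dots,A_m)$. We show that it occupies nearly all of the convex hull when $C$ has no large spectral gap.

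\begin{prop} \label{prop:fill}
Suppose that $n>(m+1)k$, and set
\[
g=\max_r\,(c_r-c_{r+1}),\qquad \Delta=\max_{|\nu|=1}\big(\lambda_1(A_\nu)-\lambda_n(A_\nu)\big).
\]
Then every point of $\conv W_C(A_1,\dots,A_m)$ is within distance $(mk)^2g\Delta$ of $Z_C$.
\end{prop}

\begin{proof}
Put $D=mk$ and fix a unit vector $\nu$. We claim that $Z_r$ contains a point $z$ with $\nu\cdot z\ge h_{r,D}(\nu)$. To see this, add this half-space to the family used in the proof of Theorem \ref{thm:herm}. If the enlarged family had empty intersection, then Helly's theorem and Farkas' lemma would give a contradictory nonnegative combination of $m+1$ of the inequalities. The new inequality must have a positive coefficient in it, because $Z_r\ne\emptyset$. We would thus have $\nu=\nu^1+\dots+\nu^m$ with $\sum_t h_{r,k}(\nu^t)<h_{r,D}(\nu)$. This contradicts Lemma \ref{lem:horn}, and the claim follows.

Write $\lambda_j=\lambda_j(A_\nu)$, and let $I_r$ attain the minimum in $h_{r,D}(\nu)$. The support function of $\conv W_C(A_1,\dots,A_m)$ at $\nu$ is $\sum_jc_j\lambda_j$. By the claim, it exceeds that of $Z_C$ by at most
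\begin{equation} \label{eqn:defect}
g\sum_{r=1}^{n-1}\big(\lambda_1+\dots+\lambda_r-\lambda_{I_r}(A_\nu)\big).
\end{equation}
By telescoping, the $r$th summand equals $\sum(\lambda_{r+b-a}-\lambda_{r+b-a+1})$, where the sum runs over the boxes of $\mu(I_r)$, with $a$ the row and $b$ the column. All these boxes lie in the $D\times D$ square. For a fixed box $(a,b)$, different values of $r$ contribute different gaps $\lambda_j-\lambda_{j+1}$, whose total is at most $\lambda_1-\lambda_n\le\Delta$. So (\ref{eqn:defect}) is at most $D^2g\Delta$. Since $\nu$ was an arbitrary unit vector and $Z_C$ is compact and convex, the proposition follows.
\end{proof}

For example, if $C=\diag(1,\dots,n)$ and the $A_j$ have operator norm at most $1$, then the distance in Proposition \ref{prop:fill} is bounded in terms of $m$ alone, while the diameter of $W_C(A_1,\dots,A_m)$ can be of order $n^2$.

\subsection{Optimality of the dimension bound}

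Lemma \ref{lem:limit} also shows that the hypothesis of Theorem \ref{thm:herm} cannot be weakened when $m\ge6$ is even. In that case $k=m/2-1$, and a matrix $C$ of rank one already supplies an obstruction at $n=(m+1)k$.

\begin{prop} \label{prop:sharp}
Let $m\ge6$, $r=\lfloor m/2\rfloor-1$ and $n=(m+1)r$, and let $C$ be a rank-one projector. Then some linear image of $\cO$ in $\R^m$ is not star-shaped.
\end{prop}

\begin{proof}
Index the coordinates of $\R^{m+1}$ by $t\in\Z/(m+1)\Z$. Write $\C^n$ as an orthogonal sum of subspaces $V_t$ of dimension $r$, with orthogonal projectors $\Pi_t$. Choose unit vectors $e_t\in V_t$, and let $V'_t$ be the orthogonal complement of $e_t$ in $V_t$.

Inside the hyperplane $\sum u_s=0$ of $\R^{m+1}$, let $P_t$ be the subspace where $u_t=u_{t+1}=0$, and let $S_t$ be the plane of vectors supported on $\{t+2,t+3,t+5\}$. Since $m+1\ge7$, the planes $S_t$ and $S_{t+1}$ lie in $P_t$ and meet only at $0$. Moreover $4\le2r\le m-2=\dim P_t$. There is thus an injective real-linear map $T_t:V_t\to P_t$ with
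\[
T_t(\C e_t)=S_t,\qquad T_t(V_t')\supset S_{t+1}.
\]
Let $T^\eps_t$ be the real-linear map equal to $\eps^2T_t$ on $\C e_t$ and to $\eps T_t$ on $V_t'$. Define
\[
B_t=\Pi_t+e_te_t^*-e_{t-1}e_{t-1}^*,\qquad
L_\eps(X)=\big(\langle B_t,X\rangle\big)_t+\sum_tT^\eps_t(\Pi_tXe_{t+1}).
\]
The set $L_\eps(\cO)$ lies in the $m$-dimensional affine space $\sum u_t=1$. Suppose that it has star centers $z_\eps\to z$ along a sequence $\eps\to0$.

We apply Lemma \ref{lem:limit} at $X=e_{t+1}e_{t+1}^*$, taking $\gamma$ and $\nu$ to be the coordinate vectors with indices $t+1$ and $t$. Condition (a) holds because the largest eigenvalue of $B_{t+1}$ is simple, with eigenvector $e_{t+1}$. For $K\in\fm_X$, put $y=Ke_{t+1}$, so that $y\perp e_{t+1}$ and $[K,X]=ye_{t+1}^*+e_{t+1}y^*$. Then
\[
(L_\eps)'_X(K)=T^\eps_t(\Pi_ty)+T^\eps_{t+1}\big((y^*e_{t+2})\,e_{t+1}\big)\in P_t,
\]
which gives (b). The second term lies in $S_{t+1}\subset T_t(V'_t)$ and is $O(\eps^2|y|)$. If the sum vanishes, it follows that $\Pi_ty\in V_t'$ and $|\Pi_ty|=O(\eps|y|)$. Every limit $K$ as in (c) thus has $\Pi_ty=0$, and for such $K$ we have
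\[
\nu\cdot(L_0)''_X(K)=y^*B_ty=-|e_{t-1}^*y|^2\le0.
\]
The lemma gives $z_t\le\langle B_t,X\rangle=0$ for every $t$, which contradicts $\sum_tz_t=1$.
\end{proof}

\subsection{Further prospects}

Let $N(m)$ be the least integer such that $W_C(A_1,\dots,A_m)$ is star-shaped for all Hermitian $C,A_1,\dots,A_m$ of every size $n\ge N(m)$. Theorem \ref{thm:herm} and Proposition \ref{prop:sharp} give $N(m)=\binom m2$ for even $m\ge6$. For odd $m\ge7$ they leave an interval of length $m+1$, and they do not determine $N(4)$ or $N(5)$. For odd $m$, the loss comes from the peaking functional in Lemma \ref{lem:limit}, which uses up one coordinate.

For complex-linear images of the orbit of a general matrix, one complex coordinate always gives a star-shaped set \cite{CheungTsing}. By Remark \ref{rem:normal}, four coordinates need not, however large $n$ is. Our construction does not decide what happens for two or three coordinates and large $n$.

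Finally, the identity (\ref{eqn:sum1}) comes from shifting a long arithmetic progression of eigenvalues by one step. It would be interesting to know whether a threshold as in (\ref{eqn:main}) exists for normal matrices with a bounded number of distinct eigenvalues.

\end{document}
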